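\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\renewcommand\P{\mathbb P}
\newcommand\E{\mathbb E}
\newcommand\F{\mathbb F}
\newcommand\V{\mathbb V}
\newcommand\I{\mathbf 1}
\newcommand\cB{\mathcal B}
\newcommand\cF{\mathcal F}
\newcommand\cL{\mathcal L}
\newcommand\cQ{\mathcal Q}
\newcommand\cR{\mathcal R}
\newcommand\cU{\mathcal U}
\newcommand\bH{\mathbf H}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\dist}{dist}

\title{Ewens Universality for Polynomials\\ in Random Matrices over a Finite Field}
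\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We evaluate a fixed noncommutative polynomial at independent uniform $n\times n$ matrices over a fixed finite field, and factor the characteristic polynomial of the result. We prove that: (1) for every nonconstant polynomial and every finite field, the degrees of all but the smallest factors approach the cycle lengths of a uniform permutation in total variation, which gives the Poisson-Dirichlet, central limit and Erd\H os-Tur\'an laws; (2) if the polynomial is not composite, the characteristic polynomial is asymptotically uniform given its residues and leading coefficients; and (3) in that case the image of the polynomial has positive density in the matrix algebra.
\end{abstract}

\section{Introduction}
Write a partition of $n$ as $\alpha=(\alpha_1,\ldots,\alpha_n)$, with $\alpha_i$ parts of size $i$. The cycle type of a uniform permutation has law
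\[
\P_n(\alpha)=\prod_{i=1}^n\frac1{i^{\alpha_i}\alpha_i!},
\]
the Ewens measure with parameter 1. Zhao (2012) showed that its limit theorems survive a change of density that depends essentially on the small parts. We prove that a large family of dependent models, whose densities are unknown, behave in this way.

Fix a field $\F$ with $q$ elements and characteristic $p$, and a nonconstant element $z$ of the free algebra $R=\F\langle x_1,\ldots,x_k\rangle$. Let $g=(g_1,\ldots,g_k)$ be independent uniform elements of $M_n=M_n(\F)$, and put
\[
Z=z(g_1,\ldots,g_k),\qquad f_Z(t)=\det(t-Z).
\]
The degrees of the irreducible factors of $f_Z$, counted with multiplicity, form a partition of $n$. We denote its law by $\P^z_n$.

The law of $f_Z$ does depend on $z$. For instance, $g_1g_2-g_2g_1$ has trace zero, and $g_1g_2$ is singular more often than $g_1$. To isolate effects of this kind, let $\Delta_\ell$ be the least common multiple of the monic polynomials of degree at most $\ell$. Two monic polynomials $f,f'$ of degree $n$ lie in the same \emph{class of level $\ell$} if $f\equiv f'\bmod\Delta_\ell$ and $\deg(f-f')<n-\ell$. Given a random monic polynomial of each degree $n$, let $\eta_n$ be its density with respect to the uniform measure, and let $\eta_{n,\ell}$ be the average of $\eta_n$ over classes of level $\ell$. We call the sequence \emph{asymptotically local} if
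\begin{equation}\label{eq:local}
\lim_{\ell\to\infty}\limsup_{n\to\infty}\|\eta_n-\eta_{n,\ell}\|_{L^1}=0.
\end{equation}
This is modelled on Zhao's asymptotically Ewens condition. Finally, $z$ is \emph{composite} if $z=P(z_0)$ with $z_0\in R$, $P\in\F[t]$ and $\deg P\ge2$.

We now state the results. The first theorem is deduced from the second in Section \ref{sec:main}, and the second is proved in Sections \ref{sec:free} to \ref{sec:local}. Section \ref{sec:background} describes earlier work.

\begin{theorem}\label{thm:main}
For every finite field $\F$, every nonconstant $z\in R$ and every sequence $b_n\to\infty$, the total variation distance between the laws of $(\alpha_i)_{i>b_n}$ under $\P^z_n$ and under $\P_n$ tends to $0$.
\end{theorem}

\begin{theorem}\label{thm:local}
If $z$ is nonconstant and not composite, then $f_Z$ is asymptotically local.
\end{theorem}

\begin{corollary}[Poisson-Dirichlet, CLT, Erd\H os-Tur\'an]
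Let $z$ be nonconstant. Under $\P^z_n$:
\begin{enumerate}
\item the ranked parts, divided by $n$, converge in law to $PD(1)$;
\item the process $\big(\sum_{i\le n^s}\alpha_i-s\log n\big)/\sqrt{\log n}$, $0\le s\le1$, converges in law to Brownian motion;
\item if $O_n$ is the degree of the splitting field of $f_Z$, then $\big(\log O_n-\frac12\log^2n\big)/\sqrt{\frac13\log^3n}$ is asymptotically standard normal.
\end{enumerate}
\end{corollary}
\begin{proof}
The degree $O_n$ is the least common multiple of the parts, and all three limits hold under $\P_n$ (Arratia, Barbour and Tavar\'e, 2000). Take $b_n=\lceil\log\log n\rceil$. Under $\P_n$, the parts of size at most $b_n$ have expected total size $b_n$. By Theorem \ref{thm:main}, the two partitions can therefore be coupled to differ only in parts of total size $O(\log\log n)$ in probability. Such a change is negligible in each statement.
\end{proof}

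\begin{corollary}[Positive density]
Let $z$ be nonconstant and not composite. If $B_n\subseteq M_n$ and $|B_n|=o(q^{n^2})$, then $\P[Z\in B_n]\to0$. In particular, $|z(M_n^k)|\ge c\,q^{n^2}$ for all $n$, where $c=c(z,\F)>0$.
\end{corollary}
\begin{proof}
If $f_M$ has no square divisor of degree above $K$, the centraliser of $M$ has dimension $n+O(K^2)$. The law of $Z$ is conjugation invariant, so $\P[Z=M]\le C_K\eta_n(f_M)q^{-n^2}$. For fixed $\ell$ the functions $\eta_{n,\ell}$ are bounded, so the $\eta_n$ are uniformly integrable by \eqref{eq:local}. Hence the probability that $\eta_n(f_Z)>K$, or that $f_Z$ has a square divisor of degree above $K$, is uniformly small for large $K$. Outside these events $B_n$ has probability at most $KC_K|B_n|q^{-n^2}$. For the last claim, apply this to the image of $z$ along a subsequence.
\end{proof}

\section{Background}\label{sec:background}
\subsection{Measures on Partitions}
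A uniform monic polynomial over $\F$ is a logarithmic combinatorial structure, and the conclusion of Theorem \ref{thm:main} for it is due to Arratia, Barbour and Tavar\'e (1993, 2000). The case $z=x_1$ of a uniform matrix was studied by Stong (1988) and by Hansen and Schmutz (1993). These results rest on exact product formulae. Zhao (2012) dispensed with the conditioning relation, but his criterion takes control of the density as its hypothesis. For a general $z$, obtaining such control is the whole problem.

\subsection{Random Matrices}
Characteristic polynomials of matrices with independent entries in a finite field were studied by Luh, Meehan and Nguyen (2021) and by Eberhard (2022). The closest work on dependent models concerns group words. Ernst-West, Puder and Seidel (2024) analysed bounded-dimensional statistics of words in $GL_n(\F)$ by means of free ideal rings. Larsen, Shalev and Tiep (2019) proved that a product of two nontrivial words in disjoint variables is almost uniform on finite simple groups, using the fact that its law is a convolution.

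For general polynomials, Bre\v sar and Vol\v ci\v c (2024) showed, over algebraically closed fields of characteristic zero, that values with distinct eigenvalues exist for large $n$. Over a finite field $n$ must also be large in terms of $z$, because every conjugation invariant subset of $M_n$ containing $0$ is the image of some polynomial (Chuang, 1990). The Hermitian counterpart of our problem is bulk universality for polynomials of Wigner matrices; see arXiv:2612.10014.

\subsection{Universality}
Following the orbit of a vector under $Z$ uses up the randomness of $g$ after $cn$ steps, so it says little about factors of degree close to $n$. We perturb $g_1$ by a matrix of bounded rank instead, much as Schramm (2005) perturbs a permutation by a transposition. This changes $Z$ by a matrix built from a few vectors and covectors, which might be correlated with $Z$. Entropy arguments reduce any such correlation to a linear or bilinear relation that can be predicted from $Z$. We then show that all these relations are defined over $\F(z)$, and that they affect only the class of $f_Z$.

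Several ingredients have precedents. The exploration in Lemma \ref{lem:small} follows Eberhard and Jezernik (2022), and counting configurations by Euler characteristic follows Ernst-West, Puder and Seidel (2024). Conditioning on samples to weaken correlations is the pinning method of Montanari (2008) and Raghavendra and Tan (2012). Section \ref{sec:predict} was suggested by the entropy approach to maximal amenability of Hayes, Jekel, Nelson and Sinclair (2021).

\section{Proof of Main Theorem}\label{sec:main}
We assume Theorem \ref{thm:local}. Decreasing $b_n$ strengthens the claim, so let $b_n=o(n)$, and call a part \emph{large} if it exceeds $b_n$.

Under $\P_n$, a vector of large parts with total size $s$ has probability $\varrho(n-s)\prod_{i>b_n}1/(i^{\alpha_i}\alpha_i!)$. Here $\varrho(j)$ is the probability that a permutation of $j$ points has no large cycle, which is nonincreasing in $j$. The laws of the large parts under $\P_n$ and $\P_{n-1}$ are thus at distance at most $\P_n[s=n]\to0$. By the theorem of Arratia, Barbour and Tavar\'e, the conclusion of Theorem \ref{thm:main} therefore holds for a uniform monic polynomial conditioned to be divisible by any fixed $e\in\F[t]$.

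Now fix $\ell$. The largest irreducible factor of a uniform polynomial is, with high probability, unique, simple and of degree above $\sqrt n$. Given its cofactor, it is uniform among irreducibles of its degree. By the prime number theorem of Hayes (1965), its invertible residue modulo $\Delta_\ell$ and its first $\ell$ coefficients after the leading one are asymptotically jointly uniform. In computing the law of the large parts, we may therefore replace $\eta_{n,\ell}$ by its average given $\gcd(f,\Delta_\ell)$, with error $o(1)$. This average has the form
\[
\sum_{e\mid\Delta_\ell}c_e\,q^{\deg e}\,\I_{\{e\mid f\}},\qquad c_e=O(1),\quad\sum_ec_e=1.
\]
So the conclusion holds for the density $\eta_{n,\ell}$. By \eqref{eq:local}, it holds for every $z$ that is not composite.

In general, $z=P(z_0)$ with $z_0$ not composite. An irreducible factor of $f_{z_0(g)}$ with degree $i$ and root $\theta$ contributes to $f_Z$ a factor of degree $i$, which is irreducible unless $P(\theta)$ lies in a proper subfield of $\F_{q^i}$ containing $\F$. There are $O(q^{i/2})$ such $\theta$. A uniform polynomial has a large factor of this kind with probability $O(q^{-b_n/2})$. By uniform integrability, $f_{z_0(g)}$ has one with probability $o(1)$. Hence $z$ and $z_0$ give the same large parts with high probability. \hfill\qedsymbol

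\section{The Free Field}\label{sec:free}
From now on $z$ is not composite and has degree $d\ge1$. Let $V=\F^n$, and let $V^*$ be the space of row vectors. Let $\cU$ be the set of words of length less than $d$, and let $m=|\cU|$. Comparing degrees shows that
\begin{equation}\label{eq:indep}
\cU\text{ is linearly independent over }\F(z)\text{, on the left and on the right.}
\end{equation}
Entropies are taken to base $q$. The dimension of an $\F_p$-space $W$ means $\log_q|W|$, and ranks are normalised likewise. Put $\psi_p(x)=e^{2\pi ix/p}$ and $\psi=\psi_p\circ\Tr$, where $\Tr:\F\to\F_p$ is the trace. Given a matrix acting on $V$ and a tuple $y$ of vectors and covectors, $\ord y$ is the least degree of a nonzero polynomial in that matrix which kills $y$.

We use the following published facts. For (A) and (B), see Cohn (2006, Chapters 2--5 and 7).
\begin{enumerate}
\item[(A)] The ring $R$ embeds in a division ring $D$, the free field. Call a square matrix over $R$ \emph{full} if it is invertible over $D$. Any homomorphism from $R$ that inverts all full matrices extends to $D$. Each $a\in D$ equals $bA^{-1}b'$, where $b,b'$ are scalar vectors and $A$ is a full \emph{pencil}, that is, a full matrix with entries of degree at most 1.
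\item[(B)] Over any ground field, submodules of free $R$-modules are free, so finitely presented modules have an additive Euler characteristic $\chi$, with $\chi(R)=1$. Such a module is \emph{torsion} if $\chi=0$ and all its finitely generated submodules have $\chi\ge0$. Torsion modules form an abelian category whose objects have finite length. For $a\ne0$, the module $R/Ra$ is torsion, its subobjects are the $Rb/Ra$ with $b$ a right divisor of $a$, and they form a distributive lattice. In particular it has no subquotient $S\oplus S$ with $S\ne0$. If $a$ is irreducible and the field is algebraically closed, its endomorphisms are scalars.
\item[(C)] The centraliser of $z$ in $D$ is $\F(z)$, and $z-\theta$ is irreducible over $\overline\F$ for all but finitely many $\theta\in\overline\F$. The first statement is due to Bergman and Cohn, and the second to Vol\v ci\v c; see Vol\v ci\v c (2020, proof of Lemma 3.1, and Theorem 3.2).
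\item[(D)] The ring $D$ embeds in the Malcev-Neumann ring of series over a bi-ordered free group (Lewin, 1974). A series with leading group element $w_0\ne1$ is conjugate to a series supported on the centraliser of $w_0$ (Bergman, 1978).
\end{enumerate}

\begin{lemma}\label{lem:rank}
If $A$ is full, then $\E|\ker A(g)|=O(1)$.
\end{lemma}
\begin{proof}
After adding an identity block and performing elementary operations, we may assume $A$ is a pencil of size $s$. Each element of $V^s$ is $Ty$, where $y$ is a $j$-tuple of independent vectors and $T$ is one of finitely many scalar matrices of rank $j$. The matrix $AT$ has rank $j$ over $D$, so its rows span an $\F$-space of dimension at least $j$. If this space contains a nonzero constant row, then $A(g)Ty\ne0$. Otherwise $A(g)Ty=0$ has probability at most $q^{-jn}$, since the vectors $g_iy_l$ are independent and uniform. Now sum over $y$.
\end{proof}

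Consider the ring of sequences of functions $M_n^k\to M_n$, modulo the ideal of those whose rank at $g$ is tight. By (A) and Lemma \ref{lem:rank}, evaluation extends to a homomorphism from $D$ to this ring. We write $a(g)$ for a representative of $a\in D$. Identities in $D$ then hold up to tight rank, and $a(g)$ has tight corank if $a\ne0$.

A subspace $L(g)\subseteq V^a$ is \emph{definable} if $L(g)=\{y:A(g)(y,v)=0\text{ for some }v\in V^s\}$ for a fixed matrix $A$ over $R$. The same formula defines a right subspace of $D^a$. Choose a basis matrix $b$ for it which contains an identity matrix among its rows. Both inclusions between this subspace and the span of $b$ are expressed by matrix identities over $D$. So $L(g)$ is within tight distance of $\im b(g)$, where
\[
\dist(W,W')=\dim(W+W')-\dim(W\cap W').
\]
Intersections of definable subspaces are definable. Hence $\dist(L(g),L'(g))/n$ converges in probability to an integer for definable $L,L'$.

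\begin{lemma}\label{lem:double}
If $a\in D\setminus\F(z)$, the elements $z^jaz^l$, $j,l\ge0$, are linearly independent over $\F$.
\end{lemma}
\begin{proof}
We may assume $z$ has no constant term. By (D), we can conjugate $z$ to a series $\zeta(w)$ supported on a maximal cyclic subgroup $\langle w\rangle$. Let $a'$ be the corresponding conjugate of $a$, and suppose $\sum c_{jl}\zeta^ja'\zeta^l=0$ nontrivially. Since $\langle w\rangle$ is malnormal, each double coset other than $\langle w\rangle$ is a copy of $\mathbb Z^2$, and it inherits a translation invariant order. The series supported on it form a field of Hahn series in two variables $w_1,w_2$. The relation says that the part of $a'$ on this double coset is killed by $\sum c_{jl}\zeta(w_1)^j\zeta(w_2)^l$. This series is nonzero, because the powers of $\zeta$ are linearly independent. Thus $a'$ is supported on $\langle w\rangle$, and $a$ commutes with $z$, contrary to (C).
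\end{proof}

For nonzero $\Delta\in\F[t]$, let $V_\Delta=\ker\Delta(Z)^n$.

\begin{lemma}\label{lem:small}
\begin{enumerate}
\item[(a)] The number of nontrivial invariant factors of $Z$ is tight.
\item[(b)] For each fixed $\Delta$, the dimension of $V_\Delta$ is tight.
\item[(c)] There are $\epsilon_1>0$ and $\Delta$ such that, with high probability, every $y=(y_u)_{u\in\cU}\in V^m$ with $\ord y\le\epsilon_1n$ and $\sum_uu(g)y_u=0$ lies in $V_\Delta^m$.
\end{enumerate}
\end{lemma}
\begin{proof}
For a subspace $E_0\subseteq V$, put $E=E_0+\sum_ig_iE_0$, and call $\dim E-k\dim E_0$ its \emph{excess}. Define
\[
N=(R\otimes E)/\langle x_i\otimes v-1\otimes g_iv:v\in E_0,\ i\le k\rangle.
\]
The space $E$ embeds in $N$, since $N$ maps to $V$, and $\chi(N)$ is at least the excess. If $N$ is a quotient of a torsion module, then $\chi(N)\le0$. In that case the excess is at most $0$, and when it equals $0$ the kernel of the quotient map is torsion.

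Let $U$ be $Z$-invariant, and take $E_0=\sum_{u\in\cU}u(g)U$. Then $N$ is a quotient of the torsion module $T=R\otimes_{\F[z]}U$. To compute the excess, suppose $U$ is generated by independent vectors $y_1,\ldots,y_b$ whose joint order is at most $j$, where $b\le m$. Run through the vectors $u(g)Z^sy_l$, with $s<j$ and $u\in\cU$, in order of $s$ and then of length. Whenever one lies outside the span of its predecessors, reveal its images under $g_1,\ldots,g_k$. At most $Cj$ images are revealed, each uniform given the past. Call an image a \emph{coincidence} if it lies in the span of the $y_l$ and the earlier images. Each has conditional probability at most $q^{Cj-n}$ of being one, and the excess is $b$ minus the number of coincidences.

(a) Let $\pi$ be irreducible of degree $j$. If $y\ne0$ and $\pi(Z)y=0$, the exploration from $y$ has a coincidence. Hence $\E|\ker\pi(Z)|\le q^{C'j}$, and $\P[\dim\ker\pi(Z)\ge Jj]\le q^{(C'-J)j}$. The sum over all $\pi$ tends to $0$ as $J\to\infty$.

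(b) Fix an irreducible $\pi$ and $e=\pi^j$. If $e(Z)y=0$, let $E_0$ be spanned by the $u(g)y$ with $|u|<d\deg e$. Then $N$ is a quotient of $R/Re(z)$. Classify $y$ by the linear relations among the $u(g)y$ with $|u|\le d\deg e$. There are finitely many types, and a type of excess $c$ has expected count at most $q^{cn}$. A type of excess $0$ is determined by a subobject of $R/Re(z)$. By distributivity, a subobject is determined by the multiplicities of its composition factors, so there are $j^{O(1)}$ of them. If one vector has annihilator $\pi^j$, then at least $2^{j-1}$ do. This event therefore has probability at most $j^{O(1)}2^{1-j}+o(1)$. Together with (a), this proves (b).

(c) Take $j=\lfloor\epsilon_1n\rfloor$. The probability that some starting tuple gives more than $b$ coincidences is at most $q^{bn}(Cjq^{Cj-n})^{b+1}$, which is $o(1)$ for small $\epsilon_1$. So we may assume that the space $U$ generated by the $y_u$ has excess $0$. The kernel $K$ of $T\to N$ is then torsion, meets $1\otimes U$ trivially, and contains $\sum_uu\otimes y_u$.

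Extend scalars to $\overline\F$, and write $T=\bigoplus_\theta T_\theta$, where $T_\theta$ is a sum of modules $R/R(z-\theta)^l$. For $\theta\ne\theta'$, the direct sum of $R/R(z-\theta)$ and $R/R(z-\theta')$ is $R/R(z-\theta)(z-\theta')$. By (B) they have no common composition factor, so $K=\bigoplus_\theta K_\theta$.

Suppose $z-\theta$ is irreducible, and let $S=R/R(z-\theta)$. By (B), the socle of $R/R(z-\theta)^l$ is the copy of $S$ generated by $(z-\theta)^{l-1}$. Since $S$ has only scalar endomorphisms, every simple subobject of $T_\theta$ contains a nonzero element of $1\otimes U$. Hence $K_\theta=0$. An element $\sum_uu\,P_u(z)$ with $\deg P_u<l$ has degree less than $dl$, so by \eqref{eq:indep} it lies in $R(z-\theta)^l$ only if every $P_u$ is zero. The $\theta$-components of the $y_u$ therefore vanish. By (C), this covers all but finitely many $\theta$.
\end{proof}

Transposing $g$ and reversing the words in $z$ gives (c) for covectors as well. We choose $\epsilon_1$ and $\Delta$ to serve for both.

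\section{Predictable Relations}\label{sec:predict}
Fix $r\ge1$, and define
\begin{gather*}
\Gamma=\{(u(g)v)_{u\in\cU}:v\in V\},\qquad\Gamma^*=\{(\phi\,u(g))_{u\in\cU}:\phi\in V^*\},\\
\Lambda=(\Gamma\times\Gamma^*)^r\subseteq\V=(V^m\times V^{*m})^r.
\end{gather*}
In this section, subspaces and bilinear forms are over $\F_p$, and the distance between two forms is the rank of their difference.

A \emph{$\delta$-list} assigns to each $n$ and each $M\in M_n$ a set $\cL(M)$ of at most $q^{\delta n^2}$ objects. An object is \emph{listed} if it lies in $\cL(Z)$. A function of $g$ is \emph{predictable} if it is always listed, for some $o(1)$-list. Adding to a list all objects within distance $\kappa n$ of its members increases $\delta$ by $O(\kappa)$. All statements below hold along any subsequence of $n$. Statements about all $\delta$-lists hold uniformly over them, so lists may also depend on randomness independent of $g$.

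\begin{lemma}\label{lem:unpredictable}
For $a\in D\setminus\F(z)$ there is $\delta>0$ such that $\P[a(g)\in\cL(Z)]\to0$ for every $\delta$-list.
\end{lemma}
\begin{proof}
We will extract order $n^2$ entropy from the conjugacy class of $(Z,a(g))$. Write $a=bA^{-1}b'$ as in (A), and let $K$ be a large constant.

The elements $uz^l$, for $|u|\le d$ and $l<K$, together with the entries of $A^{-1}b'z^l$, solve a block triangular system $A'y=b''$. Here $A'$ is a full pencil of size $O(K)$ and $b''$ is scalar. Let $E_0\subseteq D$ be the $\F$-span of these elements, which contains $1$ and each $az^l$, and let $E=E_0+\sum_ix_iE_0$. The matrix $(A'\mid-b'')$ has a one-dimensional kernel over $D$. Rewritten in a basis of $E_0$, it has rank at least $\dim E_0-1$, so it gives that many independent relations among the $(k+1)\dim E_0$ natural generators of $E$. Also let $E_0'$ be the span of the $z^ju$ with $j<K$ and $u\in\cU$, and let $E'=E_0'+\sum_iE_0'x_i$, which is spanned by $1$ and the $E_0'x_i$. Thus
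\begin{equation}\label{eq:tight}
\dim E\le k\dim E_0+1,\qquad\dim E'\le k\dim E_0'+1.
\end{equation}

Put $N=\lfloor cn/K\rfloor$, where $c>0$ is independent of $K$ and so small that $N\dim E$ and $N\dim E'$ are at most $n/2$. Choose representatives $w(g)$ depending linearly on $w\in E$, with $1(g)=I$. On a subspace $V_0\subseteq V$ of tight codimension we have $g_iw(g)=(x_iw)(g)$ for $w\in E_0$, and $(az^l)(g)=a(g)Z^l$. Choose $S\in V_0^N$ and $S'\in V^{*N}$ uniformly. They define linear maps
\[
\iota:E\otimes\F^N\to V,\quad\iota(w)=w(g)S,\qquad\iota':\F^N\otimes E'\to V^*,\quad\iota'(w')=S'w'(g).
\]
Discard the unlikely event that $V_0$ has codimension above $\sqrt n$, or that a nonzero element of $E$ or $E'$ has corank above $\sqrt n$ at $g$. A union bound then shows that $\iota$ and $\iota'$ are injective with high probability. On this event we bound the probability of a given value of
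\[
\Pi=\big(S'Z^ja(g)Z^lS\big)_{j,l<K}.
\]

The pairing $w'\otimes w\mapsto\iota'(w')\iota(w)$ is a linear map $E'\otimes E\to M_N$. It kills the tensors $w'x_i\otimes w-w'\otimes x_iw$ with $w'\in E_0'$ and $w\in E_0$. These span a space of dimension $s=k\dim E_0\dim E_0'$. Indeed, let $\partial_j:R\to R\otimes R$ be the derivation with $\partial_jx_i=\delta_{ij}1\otimes1$; then $w'\otimes w\mapsto(\partial_jw')w$ sends the tensor above to $\delta_{ij}w'\otimes w$. All these tensors are killed by multiplication into $D$, so by Lemma \ref{lem:double} the $K^2$ tensors $z^j\otimes az^l$ are independent modulo them. We now multiply four bounds.
\begin{itemize}
\item Given $\Pi$, there are at most $q^{N^2(\dim E\dim E'-s-K^2)}$ pairings.
\item Each comes from at most $q^{nN(\dim E+\dim E')-N^2\dim E\dim E'}$ injective pairs $(\iota,\iota')$.
\item Each pair prescribes every $g_i$ on $N\dim E_0$ vectors and $N\dim E_0'$ covectors, an event of probability at most $q^{-knN(\dim E_0+\dim E_0')+sN^2}$.
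\item Given $g$, the required $(S,S')$ has probability at most $q^{-2nN+o(n^2)}$.
\end{itemize}
By \eqref{eq:tight}, the product is at most $q^{-c^2n^2+o(n^2)}$.

Suppose now that $a(g)\in\cL(Z)$ with probability bounded below. We may compute $a(g)$ from a generalised inverse of $A(g)$, and two such inverses differ by rank at most twice the corank. So $a(g)$ is equivariant under conjugation up to tight rank. In each of the $q^{O(n)}$ conjugacy classes, choose the matrix $M$ that maximises $\P[a(g)\in\cL(M)\mid Z=M]$. With probability bounded below, $(Z,a(g))$ is then conjugate to one of $q^{(\delta+o(1))n^2}$ fixed pairs, so $\Pi$ lies in a fixed set of size $q^{(\delta+2c/K+o(1))n^2}$. This is impossible if $\delta+2c/K<c^2$.
\end{proof}

For $\nu>0$, a \emph{$\nu$-copy} of $g$ is the uniformly distributed tuple $g^1=\big(\sigma(g_i+B_i\Psi)\sigma^{-1}\big)_i$. Here $\sigma\in GL(V)$, $B_i\in\F^{n\times\lceil\nu n\rceil}$ and $\Psi\in\F^{\lceil\nu n\rceil\times n}$ are uniform and independent. The corresponding copy of an object $O(g)$ is $O^1=\sigma^{-1}O(g^1)$. Further copies $g^2,g^3,\ldots$ are taken independently given $g$.

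\begin{lemma}\label{lem:noise}
For all $a,s$ there are a constant $C$ and a finite family $\Phi$ of definable subspaces of $V^a$ with the following property. If $\omega(g)\in\ell^2(V^a)$ has norm at most $1$, and $|\langle\omega(g),\I_{L(g)}\rangle|\le\gamma|L(g)|^{1/2}$ for all $g$ and all $L\in\Phi$, then
\[
\E\langle\omega^1,\omega^2\rangle\le C\gamma^2+q^{-2\nu sn}.
\]
\end{lemma}
\begin{proof}
Averaging over $\sigma$ preserves the hypotheses, so assume $\omega$ is equivariant. Expand it in the characters $g\mapsto\psi(\sum_i\tr T_ig_i)$, and call $\dim\sum_i\im T_i$ the degree of a character. Adding $(B_i\Psi)_i$ and averaging multiplies a character of degree $j$ by $q^{-\lceil\nu n\rceil j}$. It therefore suffices to show that the part $\omega_0$ of degree at most $s$ has $\E\|\omega_0\|^2\le C\gamma^2$.

A character of degree at most $s$ depends only on the images of $s$ vectors under the $g_i$. So $\omega_0(g)(y)$ is a linear combination of indicators that prescribe $y$ and these images. Averaging such an indicator over $GL(V)$ gives a multiple of the number of $v\in V^s$ for which the tuple $(y,v,g_1v,\ldots,g_kv)$ has exactly a given space of $\F$-linear relations. By inclusion-exclusion we may replace ``exactly'' by ``at least''. The resulting count is $c(g)\I_{L(g)}(y)$ for a definable $L$.

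Let $\Phi$ consist of these finitely many $L$ and their intersections, and let $P_g$ be the orthogonal projection onto the span of the $\I_{L(g)}$. Since $P_g\omega_0=\omega_0$, Cauchy-Schwarz gives $\E\|\omega_0\|^2\le\E\|P_g\omega\|^2$.

Fix $g$. From each subspace $L$ in the family remove all strictly smaller members, and call the result $L^\circ$. These sets are disjoint, and their indicators span the range of $P_g$. If $y\in L^\circ$, choose for each smaller member a linear form vanishing on it but not at $y$. Prescribing the values of these forms shows that $|L^\circ|\ge q^{-|\Phi|}|L|$. Also, $\I_{L^\circ}$ is a bounded combination of the $\I_{L'}$ with $L'\subseteq L$. Hence $\|P_g\omega\|^2\le C\gamma^2$.
\end{proof}

Call a subspace or form $O(g)$ \emph{stable} if for all $\kappa,c>0$ there is $\nu>0$ such that, along any subsequence and for any events $\Omega$ of probability at least $c$,
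\[
\liminf_n\P\big[g^1,g^2\in\Omega,\ \dist(O^1,O^2)\le\kappa n\big]>0.
\]

\begin{lemma}\label{lem:rigid}
\begin{enumerate}
\item[(a)] A stable form on $V^a\times V^a$ or on $V^{*a}\times V^{*a}$ has rank $o(n)$ in probability.
\item[(b)] Let $W(g)\subseteq V^a$ be stable and predictable, and let $\epsilon>0$. There is a finite set of basis matrices $b$ over $\F(z)$ such that, with probability at least $1-\epsilon-o(1)$, one of them has $\dist(W,\im b(g))\le\epsilon n$.
\end{enumerate}
\end{lemma}
\begin{proof}
Given $\kappa$ and $c$, take $\nu$ from the definition, and take $s\ge\kappa/\nu$ in Lemma \ref{lem:noise}.

(a) Let $\Omega$ be the event that the form $\beta$ has rank above $2\kappa n$, and put $\omega=\I_\Omega\,q^{-an}\psi_p(\beta)\in\ell^2(V^{2a})$. For any subspace $L$ of codimension $j$, the trivial bound and the Fourier expansion of $\I_L$ give
\[
|\langle\omega,\I_L\rangle|/|L|^{1/2}\le\min\big(q^{-j/2},q^{j/2-2\kappa n}\big)\le q^{-\kappa n}.
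\]
So $\E\langle\omega^1,\omega^2\rangle=O(q^{-2\kappa n})$. This inner product equals $q^{-\rk(\beta^1-\beta^2)}$ if $g^1,g^2\in\Omega$, and is zero otherwise. Stability therefore forces $\limsup\P[\Omega]\le c$. The same proof applies to $V^*$, because the Fourier transform is equivariant and takes normalised indicators of subspaces to normalised indicators of subspaces.

(b) Let $\Omega$ be the event that $\dist(W,L(g))>2\kappa n$ for all $L\in\Phi$, and put $\omega=\I_\Omega\I_W/|W|^{1/2}$. Normalised indicators of subspaces at distance $j$ have inner product $q^{-j/2}$. As in (a), we obtain $\limsup\P[\Omega]\le c$.

Let $\Phi_0$ be the family obtained for $\kappa=1/10$ and $c=\epsilon$, and let $\Phi$ be the family for any smaller $\kappa$ and $c$. If $W$ is within $n/5$ of $L_0\in\Phi_0$ and within $2\kappa n$ of $L\in\Phi$, then $\dist(L_0,L)\le2n/5$. As limiting distances are integers, $\dist(L_0,L)=o(n)$ outside an event of probability $o(1)$. Letting $c\to0$, we find that for every $\kappa>0$, with probability at least $1-\epsilon-o(1)$, the space $W$ is within $3\kappa n$ of $\im b(g)$ for the basis matrix $b$ of some member of $\Phi_0$.

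Since $b$ contains an identity matrix, $\im b(g)$ determines $b(g)$. On this event, the entries of $b(g)$ therefore lie in an $O(\kappa)$-list. The family $\Phi_0$ does not depend on $\kappa$. So for small $\kappa$, Lemma \ref{lem:unpredictable} lets us discard each $b$ that has an entry outside $\F(z)$.
\end{proof}

\begin{proposition}\label{prop:linear}
For each $\epsilon>0$ there is $\delta>0$ such that, for every $\delta$-list, with high probability every listed subspace of $\V$ containing $\Lambda$ has codimension at most $\epsilon n$.
\end{proposition}
\begin{proof}
By intersecting with the factors of $\V$ and transposing, it suffices to treat subspaces of $V^m$ containing $\Gamma$. Minimise $\E\dim W/n$ over all $\delta$-lists and all choices $W(g)\supseteq\Gamma$ that are always listed. Let $\lambda(\delta)$ be the lower limit of this minimum as $n\to\infty$, and let $\lambda=\lim_{\delta\downarrow0}\lambda(\delta)$. Along a subsequence there is a predictable $W\supseteq\Gamma$ with $\E\dim W/n\to\lambda$.

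A $\nu$-copy $W^1$ contains a subspace of $\Gamma$ of codimension $O(\nu n)$, and $\sigma^{-1}z(g^1)\sigma-Z$ has rank $O(\nu n)$. So $(W^1+\Gamma)\cap(W^2+\Gamma)$ lies in a $C\nu$-list, and its expected dimension is at least $(\lambda(C\nu)-o(1))n$. It follows that
\[
\E\dist(W^1,W^2)/n\le2\big(\lambda-\lambda(C\nu)\big)+O(\nu)+o(1).
\]
Since $\P[g^1,g^2\in\Omega]\ge\P[\Omega]^2$, Markov's inequality shows that $W$ is stable.

Apply Lemma \ref{lem:rigid}(b). As $W\supseteq\Gamma$, any $b$ that occurs with nonvanishing probability has the column $(u)_{u\in\cU}$ in its span over $D$. By \eqref{eq:indep}, no proper subspace defined over $\F(z)$ contains that column. Hence $\lambda=m$.

Choose $\delta$ with $\lambda(2\delta)>m-\epsilon$. Suppose the conclusion fails on events $\Omega$ of probability bounded below. View $g$ as $n$ independent $k$-tuples of columns. By the bounded differences inequality, with high probability $g$ differs from some $g_0\in\Omega$ in at most $n^{2/3}$ columns. Adding $\Gamma$ to the offending subspace for $g_0$ gives a subspace of codimension at least $(\epsilon-o(1))n$ in a $2\delta$-list. This contradicts the choice of $\delta$.
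\end{proof}

Call a form on $\V\times\V$ a \emph{relation} if it vanishes on $\Lambda\times\Lambda$.

\begin{lemma}\label{lem:few}
For each $\kappa>0$ there are $\tau\in\mathbb N$ and $\delta>0$ such that, for every $\delta$-list, with high probability no listed space $\cB$ of $p^\tau$ relations has all its nonzero members of rank at least $\kappa n$.
\end{lemma}
\begin{proof}
Let $\beta\in\cB$ be nonzero, and suppose $\beta(\Lambda,\cdot)$ has dimension below $\kappa'n$. Then the sum of $\Lambda$ and the left kernel of $\beta$ has codimension at least $(\kappa-\kappa')n$ and lies in a $(\delta+O(\kappa'))$-list. Proposition \ref{prop:linear} excludes this for small $\kappa'$ and $\delta$. Fix such a $\kappa'$.

Let $j$ be maximal with $|\cB|^j\le q^{\kappa'n/2}$. For uniform $\xi_1,\ldots,\xi_j\in\Lambda$, the map $(\beta_l)\mapsto\sum_l\beta_l(\xi_l,\cdot)$ kills a given nonzero element of $\cB^j$ with probability at most $q^{-\kappa'n}$. So it is injective for some choice of the $\xi_l$. The annihilator of its image contains $\Lambda$, has codimension $(\kappa'/2-o(1))n$, and lies in a $(\delta+O(1/\tau))$-list. Proposition \ref{prop:linear} excludes this for large $\tau$ and small $\delta$.
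\end{proof}

Write an element of $\V$ as $\xi=(X,Y)$, where $X$ has $mr$ columns $X_b$ and $Y$ has $mr$ rows $Y_a$. For an $mr\times mr$ matrix $\Theta$ over $\F(t)$, put
\[
Q_\Theta(\xi)=\Tr\sum_{a,b}Y_a\,\Theta_{ab}(Z)\,X_b.
\]
The \emph{polarisation} of a quadratic polynomial $Q$ with $Q(0)=0$ is the form $Q(\xi+\xi')-Q(\xi)-Q(\xi')$. Let
\[
\cR=\Big\{\Theta\in M_m(\F(t)):\sum_{u,u'\in\cU}u'\,\Theta_{u'u}(z)\,u=0\Big\}.
\]
Take $r=1$ for a moment. If $\Theta\in\cR$ is nonzero, the polarisation of $Q_\Theta$ has rank at least $n/2$ with high probability, is determined by $Z$, and is within tight distance of a relation. By Lemma \ref{lem:few}, the space $\cR$ is finite.

We enlarge $\Delta$ to be divisible by all denominators in $\cR$. For a rational function $\vartheta$ with denominator dividing $\Delta$, we define $\vartheta(M)$ to be zero on $\ker\Delta(M)^n$ and to have its usual value on $\im\Delta(M)^n$. Let $\cR_r$ be the set of $r\times r$ block matrices with blocks in $\cR$.

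\begin{proposition}\label{prop:bilinear}
For each $\epsilon>0$ there is $\delta>0$ such that, for every $\delta$-list, with probability at least $1-\epsilon-o(1)$ every listed symmetric relation is within distance $\epsilon n$ of the polarisation of some $Q_\Theta$ with $\Theta\in\cR_r$.
\end{proposition}
\begin{proof}
Otherwise, along a subsequence, there is a predictable symmetric relation $\beta(g)$ that violates the conclusion with probability at least $\epsilon/2$. We first show that $\beta$ is stable.

Given $\kappa$, take $\tau$ from Lemma \ref{lem:few} applied to $\kappa/4$, and take $j=p^\tau$ copies $\beta^1,\ldots,\beta^j$. Each $\beta^l$ is within distance $O(\nu n)$ of a relation $\tilde\beta^l$ for $g$, and the tuple $(\tilde\beta^l)$ lies in an $O(j\nu)$-list. Let $\cB$ be a maximal subspace of their span whose nonzero members have rank at least $\kappa n/4$. For small $\nu$, with high probability $|\cB|<p^\tau$. By maximality, each $\tilde\beta^l$ is within $\kappa n/4$ of $\cB$, so two of the $\beta^l$ are within $\kappa n$ of each other. All $j$ copies of $g$ lie in $\Omega$ with probability at least $\P[\Omega]^j$, by Jensen's inequality. Exchangeability now gives stability.

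Each block of $\beta$ is also stable. By Lemma \ref{lem:rigid}(a), the blocks on $V^m\times V^m$ and $V^{*m}\times V^{*m}$ have rank $o(n)$. A block on $V^{*m}\times V^m$ is given, through the trace pairing, by an $\F_p$-linear map $B:V^m\to V^m$. Apply Lemma \ref{lem:rigid}(b) to its graph, with a small $\epsilon'$. Limiting dimensions are integers, so any $b$ that occurs with nonvanishing probability spans the graph of a matrix $\Theta(z)$ over $\F(z)$. Then $\rk(B-\Theta(Z))\le\epsilon'n$. Since the block vanishes on $\Gamma^*\times\Gamma$, the element $\sum u'\Theta_{u'u}(z)u$ has rank below $n/2$ at $g$, so it is zero in $D$. Thus $\Theta\in\cR$. Combining the blocks gives a contradiction.
\end{proof}

\section{Asymptotically Local Measures}\label{sec:local}
We use three results from additive combinatorics on finite $\F_p$-spaces. Write $\bH$ for entropy and $\mathbf I$ for mutual information. Let $\mathrm d[A;B]=\bH(A'-B')-\frac12\bH(A)-\frac12\bH(B)$, where $A',B'$ are independent copies of $A,B$.
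\begin{enumerate}
\item[(E)] For any pair $A,B$, the average Ruzsa distance $\mathrm d$ between their conditional laws given $A+B$ is at most $3\mathbf I(A;B)+2\bH(A+B)-\bH(A)-\bH(B)$. This is the entropic Balog-Szemer\'edi-Gowers lemma (Gowers, Green, Manners and Tao, 2025, Appendix A).
\item[(F)] For any $A$ there is a subspace $W_0$ whose uniform variable $U$ has $\mathrm d[A;U]\le C_p\,\mathrm d[A;A]$ (Gowers, Green, Manners and Tao, 2024, Theorem 1.3). Directly from the definition, both $\bH(A\bmod W_0)$ and $\dim W_0-\bH(A)$ are at most $2\mathrm d[A;U]$.
\item[(G)] A bounded function whose $U^3$ norm is at least $\gamma$ has correlation at least $c(p,\gamma)>0$ with $\psi_p(Q)$ for some quadratic polynomial $Q$ (Green and Tao, 2008; Samorodnitsky, 2007).
\end{enumerate}
The following consequence of (G) is standard.

\begin{lemma}\label{lem:regular}
For each $\gamma>0$ there is $T$ with the following property. For any finite $\F_p$-space $W$ and any $h:W\to[-1,1]$, there is a space $\cQ$ of at most $T$ quadratic polynomials vanishing at $0$ such that
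\[
h=\sum_{Q\in\cQ}\E_W[h\,\psi_p(Q)]\,\psi_p(-Q)+h',
\]
where $h'$ is real, $|h'|\le3$ and $\|h'\|_{U^3}\le\gamma$.
\end{lemma}
\begin{proof}
Assume $\gamma<1$. While $\|h-\E[h\mid\cQ]\|_{U^3}>\gamma/2$, use (G) to add a polynomial to $\cQ$. After each addition, regularise as follows. A nonzero $Q\in\cQ$ with $|\E\psi_p(Q)|>\gamma/(2|\cQ|^2)$ is nonlinear and has a polarisation of bounded rank, so we may replace it by boundedly many linear forms that determine it. This lowers the dimension of $\cQ$ modulo linear forms, so the regularisation ends. Each addition raises $\|\E[h\mid\cQ]\|_2^2$ by a fixed amount, so the whole process ends with $|\cQ|$ bounded. Every atom of $\cQ$ then has measure $1/|\cQ|$ up to relative error $\gamma/2$. The displayed sum is therefore real and uniformly within $\gamma/2$ of $\E[h\mid\cQ]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:local}]
Let $\ell_n\to\infty$, and let $F=F_n$ be a function on monic polynomials of degree $n$, with values in $[-1,1]$ and mean zero on every class of level $\ell_n$. It suffices to prove $\limsup\E F(f_Z)\le0$. Indeed, if $2F$ is the sign of $\eta_n-\eta_{n,\ell_n}$ minus its class average, then $2\E F(f_Z)=\|\eta_n-\eta_{n,\ell_n}\|_{L^1}$.

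Fix $0<\epsilon<1$. Call $M$ \emph{tame} if it has at most $J$ nontrivial invariant factors and $\dim\ker\Delta(M)^n\le J$. By Lemma \ref{lem:small}, we can choose $J$ so that $Z$ is tame with probability at least $1-\epsilon$. Put $r=J+3$.

\medskip\noindent\textbf{Step 1: Perturbation.}
Relabel the variables so that $z$ contains a monomial $x_1u_*$ of degree $d$, with coefficient $c\ne0$. Replace $g_1$ by $g_1+v\phi$, where $v\in\F^{n\times r}$ and $\phi\in\F^{r\times n}$ are uniform. This preserves the law of $g$. With $X=(u(g)v)_{u\in\cU}$ and $Y=(\phi\,u(g))_{u\in\cU}$, the point $\xi=(X,Y)$ is uniform on $\Lambda$ given $g$.

Expanding the monomials shows that $Z$ becomes $Z+XCY$, where the $mr\times mr$ matrix $C$ is a fixed function of $YX$. Its block indexed by the empty word and $u_*$ is $cI_r$, so $\rk C\ge r$. For arbitrary $M\in M_n$ and $\xi\in\V$, define $h_M(\xi)=F(f_{M+XCY})$. Then
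\begin{equation}\label{eq:stationary}
\E F(f_Z)=\E\,\E_\Lambda h_Z.
\end{equation}

\medskip\noindent\textbf{Step 2: Fourier coefficients.}
Fix $\Theta$ with denominators dividing $\Delta$. Let $H=h_M\psi_p(Q_\Theta)$, with $Q_\Theta$ evaluated at $M$. We claim that, uniformly over tame $M$, the Fourier coefficients of $H$ on $\V$ satisfy
\begin{equation}\label{eq:fourier}
\max_\zeta|\hat H(\zeta)|=o(1).
\end{equation}
Split according to the value of $YX$, and expand its indicator in characters. This changes $\Theta$ by constants, so we may assume $C$ is constant, of rank $\rho\ge r$. After a change of coordinates, $XCY=\sum_{a\le\rho}X_aY_a$. Put $x=X_1$, $y=Y_1$ and $M_0=M+\sum_{2\le a\le\rho}X_aY_a=M+X'Y'$.

We first show that $M_0$ is nearly cyclic. Let $e$ be monic of degree $j$, with companion matrix $C_e$. Vectors with annihilator $e$ under $M_0$ correspond to injective $\iota\in\F^{n\times j}$ with $M_0\iota=\iota C_e$. For injective $\iota$, the matrix $Y'\iota$ is uniform. So, writing $B$ for a uniform $(\rho-1)\times j$ matrix, the expected number of these vectors is at most
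\[
\sum_{\iota\in\F^{n\times j}}\P[X'B=\iota C_e-M\iota]=\sum_{T:\,C_eT=TM}q^{-(\rho-1)\rk T}\le\sum_{\phi\in V^*}q^{-(J+2)\ord\phi}\le2.
\]
The equality is Fourier inversion. The next step identifies each $T$ with a covector killed by $e(M)$, of order $\rk T$. The last step holds because a polynomial of degree $l$ in $M$ kills at most $q^{Jl}$ covectors.

Summing over $e$ and applying Markov's inequality, with probability at least $1-7/K$ we have
\begin{equation}\label{eq:cyclic}
\sum_{v\in V}q^{-\frac32\ord v}\le K,
\end{equation}
where orders now refer to $M_0$. Let $f_0$ and $\mu$ be its characteristic and minimal polynomials. If its second invariant factor has degree $j$, then $j\le n-\deg\mu$, and this factor kills $q^{j+n-\deg\mu}$ vectors. So \eqref{eq:cyclic} gives $\deg(f_0/\mu)\le2\log_qK$.

Fix all coordinates other than $x,y$, subject to \eqref{eq:cyclic}. We have
\[
f_{M_0+xy}=f_0-(f_0/\mu)a,\qquad a=\mu\cdot y(t-M_0)^{-1}x,
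\]
where $a$ is a polynomial of degree less than $\deg\mu$. Expand $G(a)=F(f_0-(f_0/\mu)a)$ in the characters $\psi(\res(\lambda a/\mu))$, where $\lambda\in\F[t]/\mu$ and $\res$ is the coefficient of $t^{-1}$ at infinity. Note that $\res(\lambda a/\mu)=y\lambda(M_0)x$. Write $\Theta_{11}=\vartheta_1/\vartheta_2$. Since $\vartheta_2(M_0)\Theta_{11}(M)-\vartheta_1(M_0)$ has bounded rank, the average of $H$ against any character, over $x$ and $y$, has modulus at most
\[
\sum_\lambda|\hat G(\lambda)|\,q^{-\rk(\lambda(M_0)+\Theta_{11}(M))}\le O(1)\sum_\lambda|\hat G(\lambda)|\,q^{-\ord(\vartheta_2\lambda+\vartheta_1)}.
\]
Here orders are taken in the module $\F[t]/\mu$, which embeds in $V$. The map $\lambda\mapsto\vartheta_2\lambda+\vartheta_1$ has bounded fibres. By Cauchy-Schwarz and \eqref{eq:cyclic}, the terms of order above $L$ contribute $O(K^{1/2}q^{-L/4})$.

For any other term there are polynomials $b$ and $e\ne0$ with $\deg e\le L$ and
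\[
\frac\lambda\mu=\frac b{e\vartheta_2}-\frac{\vartheta_1}{\vartheta_2\mu}.
\]
Its character depends only on $a\bmod e\vartheta_2$ and on boundedly many top coefficients of $a$. As $a$ varies, $f_0-(f_0/\mu)a$ runs through the monic multiples of $f_0/\mu$ of degree $n$. For large $n$, this set is a union of classes of level $\ell_n$, and the character is constant on each. Hence $\hat G(\lambda)=0$. Letting $n$, then $L$, then $K$ tend to infinity proves \eqref{eq:fourier}.

\medskip\noindent\textbf{Step 3: Quadratic phases.}
Let $\epsilon_0=\epsilon_1/25$. Assume that $Z$ is tame and that the conclusion of Lemma \ref{lem:small}(c) holds for vectors and covectors. Let $W\supseteq\Lambda$ have codimension at most $\epsilon_0n$ in $\V$. Let $Q=Q_\Theta+Q'$, where $\Theta\in\cR_r$ and the polarisation of $Q'$ has rank at most $2\epsilon_0n$ on $\V$ and rank $s_0$ on $\Lambda$. We claim that
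\begin{equation}\label{eq:quadratic}
|\E_W[h_Z\psi_p(Q)]|\le q^{s_0/2}\cdot o(1).
\end{equation}
Let the polarisation of $Q'$ have rank $s$ and radical $W'$ on $W$. Then
\[
\E_W[h_Z\psi_p(Q)]=\sum_\zeta\hat H(\zeta)\,\E_W\psi_p(Q'+\zeta).
\]
The last average has modulus $q^{-s/2}$ on one coset of $W'^\perp$ and vanishes elsewhere. This coset has at most $q^{3\epsilon_0n}$ elements.

A frequency $\zeta$ is a tuple of covectors and vectors; let $e$ be its annihilator under $Z$. The function $H$ is invariant under $(X,Y)\mapsto(\lambda X,Y\lambda^{-1})$ for every unit $\lambda$ of $\F[Z]$. The orbit of $\zeta$ has size $|(\F[t]/e)^\times|\ge\frac12q^{\deg e/2}$. By Parseval's identity, $|\hat H(\zeta)|\le2q^{-\ord\zeta/4}$. So the frequencies of order above $\epsilon_1n/2$ contribute at most $2q^{3\epsilon_0n-\epsilon_1n/8}=o(1)$.

Two of the remaining frequencies have a difference of order at most $\epsilon_1n$. By Lemma \ref{lem:small}(c), each coset of $\Lambda^\perp$ contains at most $q^{2mrJ}$ of them. A coset of $W'^\perp$ meets $|(\Lambda+W')/W'|$ cosets of $\Lambda^\perp$. This number is at most $q^{(s+s_0)/2}$, because a nondegenerate form in dimension $s$ has rank at least $2j-s$ on a subspace of dimension $j$. These frequencies therefore contribute at most $q^{2mrJ+s_0/2}\max|\hat H|$, and \eqref{eq:quadratic} follows from \eqref{eq:fourier}.

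\medskip\noindent\textbf{Step 4: Pinning.}
Fix $0<\delta<1$ so that Propositions \ref{prop:linear} and \ref{prop:bilinear}, with accuracy $\min(\epsilon,\epsilon_0)$, apply to $3mr\delta$-lists. Let $N$ be a large constant. Implied constants in this step and the next may depend on $\epsilon$ and $\delta$, but not on $N$.

Given $g$, let $\xi_1,\xi_2,\ldots$ be independent and uniform on $\Lambda$. Put $\cF_j=(Z,\xi_1,\ldots,\xi_j)$ and $\bH_j=\bH(\xi_{j+1}\mid\cF_j)$. This sequence is nonincreasing and lies in $[0,2mrn]$. By averaging, some $j\le\delta n$ has
\begin{equation}\label{eq:flat}
\bH_j-\bH_{j+1}=O(1),\qquad\bH_j-\bH_{j+4N}=O(N).
\end{equation}
Apply (E) to $A=\xi_{j+1}$ and $B=\xi_{j+2}$, conditionally on $\cF_j$. Any two of $A$, $B$ and $A+B$ are independent uniform points of $\Lambda$. So the law of a new sample given $\cF_{j+1}$ has expected Ruzsa distance at most $3(\bH_j-\bH_{j+1})$ from itself. By (F), there is a subspace $W_0$, determined by $\cF_{j+1}$, with
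\begin{equation}\label{eq:pfr}
\bH(\xi_{j+2}\bmod W_0\mid\cF_{j+1})=O(1),\qquad\E\dim W_0\le\bH_{j+1}+O(1).
\end{equation}
Conditioning further on $g$ gives $\E\dim((\Lambda+W_0)/W_0)=O(1)$. Let $W$ be spanned by $W_0$ and the next $N$ samples. Then $W$ is determined by $\cF=\cF_{j+1+N}$. By Markov's inequality, $(\Lambda+W_0)/W_0$ has at most $p^{N/2}$ elements with probability $1-O(1/N)$, and so
\begin{equation}\label{eq:contains}
\P[\Lambda\not\subseteq W]=O(1/N).
\end{equation}

\medskip\noindent\textbf{Step 5: The uniform part.}
Apply Lemma \ref{lem:regular} to $h_Z$ on $W$, with $\gamma=4^{-N^3}$, making all choices as functions of $\cF$. Denote the next $3N$ samples by $\Xi=(\xi^{(1)}_a,\xi^{(2)}_a,\xi^{(3)}_a)_{a\le N}$. Let $S\subseteq W^{3N}$ be the set on which the $N^3$ numbers
\[
h'_{abc}=h'\big(\xi^{(1)}_a+\xi^{(2)}_b+\xi^{(3)}_c\big)
\]
have average at least $\epsilon$.

Under the uniform measure on $W^{3N}$, the Gowers-Cauchy-Schwarz inequality bounds the mean of a product of $l\ge1$ distinct $h'_{abc}$ by $3^l\gamma$. So $\prod_{a,b,c}(1+\epsilon h'_{abc}/18)$ has mean at most $2$. On $S$ this product is at least $\exp(\epsilon^2N^3/36)$. Hence $|S|\le2q^{-cN^3}|W|^{3N}$, where $c=c(\epsilon,q)>0$.

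To bound the entropy of $\Xi$, reveal whether $\Xi\in S$, and reveal its cosets modulo $W_0$. By \eqref{eq:flat} and \eqref{eq:pfr},
\[
3N\bH_{j+1}-O(N^2)\le\bH(\Xi\mid\cF)\le3N\bH_{j+1}+O(N^2)-cN^3\,\P[\Xi\in S].
\]
Thus $\P[\Xi\in S]=O(1/N)$. Given $g$ and $\cF$, each sum $\xi^{(1)}_a+\xi^{(2)}_b+\xi^{(3)}_c$ is uniform on $\Lambda$. Therefore
\begin{equation}\label{eq:uniform}
\E\big[\I_{\{\Lambda\subseteq W\}}\E_\Lambda h'\big]\le\epsilon+O(1/N).
\end{equation}
Fix $N$ so that the terms $O(1/N)$ in \eqref{eq:contains} and \eqref{eq:uniform} are at most $\epsilon$. This fixes the bound $T$ on $|\cQ|$.

\medskip\noindent\textbf{Step 6: The quadratic part.}
On the event $\Lambda\subseteq W$, it remains to estimate
\begin{equation}\label{eq:structured}
\E_\Lambda[h_Z-h']=\sum_{Q\in\cQ}\E_W[h_Z\psi_p(Q)]\;\E_\Lambda\psi_p(-Q),
\end{equation}
which has modulus at most $4$. Fix $s_1$ with $Tq^{-s_1/2}\le\epsilon$. The terms whose polarisation has rank above $s_1$ on $\Lambda$ contribute at most $\epsilon$ in total.

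Extend each $Q$ to $\V$, as a function of $\cF$. For each remaining term, subtracting a symmetric form of rank at most $s_1$ turns the polarisation into a relation. Given $Z$, there are at most $q^{(2mr\delta+o(1))n^2}$ values of $\cF$, so these relations and the space $W$ lie in $3mr\delta$-lists.

By Propositions \ref{prop:linear} and \ref{prop:bilinear}, the hypotheses of Step 3 hold for all these $Q$, outside an event of probability $2\epsilon+o(1)$. The rank $s_0$ is tight, since the polarisation of $Q_\Theta$ has tight rank on $\Lambda$ for each $\Theta\in\cR_r$. By \eqref{eq:quadratic}, these terms tend to $0$ in probability outside the exceptional event. So \eqref{eq:structured} contributes at most $9\epsilon+o(1)$ in expectation.

Combining this with \eqref{eq:stationary}, \eqref{eq:contains} and \eqref{eq:uniform} gives $\limsup\E F(f_Z)\le12\epsilon$. Since $\epsilon$ was arbitrary, the proof is complete.
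\end{proof}

\section{Conclusion}
Every nonconstant polynomial in independent uniform matrices, over any finite field, belongs to the Ewens universality class. When the polynomial is not composite, its characteristic polynomial differs from a uniform one only through residues and leading coefficients. Our proof does not compute this local density. It also gives no rate of convergence, so it does not reach rare events such as the irreducibility of $f_Z$. These two questions, and the case of matrices with nonuniform entries, are natural next steps.

\section*{References}
{\small
\begin{list}{}{\leftmargin1.5em\itemindent-1.5em\itemsep0pt\parsep1pt}
\item Arratia, R., Barbour, A.~D. and Tavar\'e, S. (1993). On random polynomials over finite fields. \emph{Math. Proc. Cambridge Philos. Soc.} 114.
\item Arratia, R., Barbour, A.~D. and Tavar\'e, S. (2000). Limits of logarithmic combinatorial structures. \emph{Ann. Probab.} 28.
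\item Bergman, G.~M. (1978). Conjugates and $n$th roots in Hahn-Laurent group rings. \emph{Bull. Malaysian Math. Soc.} (2) 1.
\item Bre\v sar, M. and Vol\v ci\v c, J. (2024). Matrix evaluations of noncommutative rational functions and Waring problems. arXiv:2401.11564.
\item \emph{Bulk universality for polynomials of Wigner matrices} (2026). arXiv:2612.10014.
\item Chuang, C.-L. (1990). On ranges of polynomials in finite matrix rings. \emph{Proc. Amer. Math. Soc.} 110.
\item Cohn, P.~M. (2006). \emph{Free Ideal Rings and Localization in General Rings}. Cambridge University Press.
\item Eberhard, S. (2022). The characteristic polynomial of a random matrix. \emph{Combinatorica} 42.
\item Eberhard, S. and Jezernik, U. (2022). Babai's conjecture for high-rank classical groups with random generators. \emph{Invent. Math.} 227.
\item Ernst-West, D., Puder, D. and Seidel, M. (2024). Word measures on $GL_N(q)$ and free group algebras. arXiv:2110.11099.
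\item Gowers, W.~T., Green, B., Manners, F. and Tao, T. (2024). Marton's conjecture in abelian groups with bounded torsion. arXiv:2404.02244.
\item Gowers, W.~T., Green, B., Manners, F. and Tao, T. (2025). On a conjecture of Marton. \emph{Ann. of Math.} 201.
\item Green, B. and Tao, T. (2008). An inverse theorem for the Gowers $U^3(G)$ norm. \emph{Proc. Edinb. Math. Soc.} 51.
\item Hansen, J.~C. and Schmutz, E. (1993). How random is the characteristic polynomial of a random matrix? \emph{Math. Proc. Cambridge Philos. Soc.} 114.
\item Hayes, B., Jekel, D., Nelson, B. and Sinclair, T. (2021). A random matrix approach to absorption in free products. \emph{Int. Math. Res. Not.}
\item Hayes, D.~R. (1965). The distribution of irreducibles in $GF[q,x]$. \emph{Trans. Amer. Math. Soc.} 117.
\item Larsen, M., Shalev, A. and Tiep, P.~H. (2019). Probabilistic Waring problems for finite simple groups. \emph{Ann. of Math.} 190.
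\item Lewin, J. (1974). Fields of fractions for group algebras of free groups. \emph{Trans. Amer. Math. Soc.} 192.
\item Luh, K., Meehan, S. and Nguyen, H.~H. (2021). Some new results in random matrices over finite fields. \emph{J. London Math. Soc.} 103.
\item Montanari, A. (2008). Estimating random variables from random sparse observations. \emph{Eur. Trans. Telecommun.} 19.
\item Raghavendra, P. and Tan, N. (2012). Approximating CSPs with global cardinality constraints using SDP hierarchies. \emph{Proc. SODA}.
\item Samorodnitsky, A. (2007). Low-degree tests at large distances. \emph{Proc. STOC}.
\item Schramm, O. (2005). Compositions of random transpositions. \emph{Israel J. Math.} 147.
\item Stong, R. (1988). Some asymptotic results on finite vector spaces. \emph{Adv. in Appl. Math.} 9.
\item Vol\v ci\v c, J. (2020). Free Bertini's theorem and applications. \emph{Proc. Amer. Math. Soc.} 148; arXiv:1908.08948.
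\item Zhao, J.~Y. (2012). Universality of asymptotically Ewens measures on partitions. \emph{Electron. Commun. Probab.} 17, no.~16.
\end{list}}
\end{document}
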